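\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Ss}{\mathcal S^2}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\langle M\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\p}{\mathsf p}
\newcommand{\pp}{{}^{\mathsf p}}
\newcommand{\tE}{{}^t\mathcal E}
\newcommand{\Y}[1]{Y^{(#1)}}
\newcommand{\vv}[1]{v^{(#1)}}
\newcommand{\bb}[1]{b^{(#1)}}
\newcommand{\be}[1]{\beta^{(#1)}}
\newcommand{\ps}[1]{\psi^{(#1)}}
\newcommand{\LL}[1]{L^{(#1)}}
\newcommand{\BB}[1]{B^{(#1)}}
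\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Mean-variance hedging and BSDEs for general semimartingales:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeanblanc, Mania, Santacroce and Schweizer (2012) showed that the conditional
mean-variance hedging problems for a locally square-integrable semimartingale are
solvable exactly when a system of three backward stochastic differential equations has
a solution in a certain class. That solution then gives the value process and the
optimal strategies. We present a short, self-contained proof. The amounts by which the
three equations could fail are the coefficients of one quadratic polynomial.
Buy-and-hold strategies show that this polynomial is nonnegative, and two optimal wealth
processes give it two distinct zeros, so it vanishes. We also prove the version under a
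reverse H\"older inequality, including the closedness result that it needs.

\medskip\noindent
\emph{AMS subject classifications.} 60G48, 60H10, 93E20, 91G80.\\
\emph{Key words and phrases.} Mean-variance hedging, backward stochastic differential
equations, semimartingales, opportunity process, reverse H\"older inequality.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

In mean-variance hedging, an investor with capital $x$ trades in an asset $S$ so as to
bring her final wealth as close as possible in $L^2(P)$ to a payoff $H$. If she starts
at time $t$, the smallest conditional error is a quadratic polynomial in $x$. The main
theorem of Jeanblanc, Mania, Santacroce and Schweizer (2012), cited below as JMSS,
characterizes its three coefficients by backward stochastic differential equations
(BSDEs), with no continuity assumption on $S$ or on the filtration. The purpose of this
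paper is to prove that theorem by a much shorter argument which uses only textbook
stochastic calculus.

The hard part is to show that the coefficients satisfy the BSDEs. JMSS derive the three
equations one after the other. Each time, they turn an integrated inequality into a
pointwise one by a differentiation argument that treats continuous and jump parts
separately. \v Cern\'y and Kallsen (2007), Czichowsky and Schweizer (2013) and \v Cern\'y
and Czichowsky (2022) obtain related descriptions by working with joint semimartingale
characteristics. We need neither technique. By the product rule, the drift rate of the
value process at wealth $y$ and position $\theta$ has the form
\[
F(y,\theta)=r(y)+\text{(nonnegative factor)}\times(\theta-\alpha-\gamma y)^2,
\]
where $r$ is a polynomial of degree at most two. The three BSDEs say precisely that
$r\equiv0$, and this follows from two observations.
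\begin{itemize}
\item Buying and holding $\theta$ shares gives $F(x+\theta S_-,\theta)\ge0$ for all
$(x,\theta)$. Since $(x,\theta)\mapsto(x+\theta S_-,\theta)$ maps $\RR^2$ onto itself,
we get $r\ge0$.
\item The optimal wealths for $x=0$ and $x=1$ are zeros of $r$. They differ by a
stochastic exponential, which is nonzero if it was started recently enough. A
nonnegative quadratic polynomial with two distinct zeros vanishes.
\end{itemize}

Section~\ref{s1} sets up the problem and obtains the value process by orthogonal
projection. Section~\ref{s2} computes $F$ and proves $r\ge0$. Section~\ref{s3} contains
the main result, which is Theorem~3.1 of JMSS; their Theorem~2.4 on pure investment
follows by taking $H=0$. Section~\ref{s4} deals with the reverse H\"older case, where we
also prove the closedness result that JMSS quote from the literature. Section~\ref{s5}
discusses the sources of our arguments. It also shows by an example that one uniqueness
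statement in JMSS must be read within the class of solutions considered there.

\section{Problem formulation and the value process}\label{s1}

Let $(\Omega,\F,(\F_t)_{0\le t\le T},P)$ with $T<\infty$ satisfy the usual conditions.
For stochastic calculus, we refer to Jacod and Shiryaev (2003) and Protter (2005). We
write $Y=Y_0+N^Y+B^Y$ for the canonical decomposition of a special semimartingale and
call $B^Y$ its \emph{drift}. The predictable projection of $Y$ is
$\pp Y=Y_-+\Delta B^Y$, and $U^\p$ is the compensator of a process $U$ of locally
integrable variation. With $\|\cdot\|_2$ denoting the norm in $L^2(P)$, the space $\Ss$
consists of all $Y$ with
\[
\|Y\|_{\Ss}:=\|Y_0\|_2+\big\|[N^Y]_T^{1/2}\big\|_2+\Big\|\int_0^T|dB^Y|\Big\|_2<\infty .
\]
For such $Y$, the supremum $Y^*:=\sup_t|Y_t|$ is in $L^2(P)$.

\emph{Throughout, we work under the hypotheses of the theorems in JMSS: $S$ is a
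real-valued semimartingale in $\Ss_\loc$, there is a probability $Q\approx P$ with
$dQ/dP\in L^2(P)$ under which $S$ is a $\sigma$-martingale, and $H\in L^2(\F_T,P)$.}
Only increments of $S$ matter, so we take $S_0=0$. Let $Z$ be the density process of $Q$
and $\Theta:=\{\vartheta\in L(S)\mid\vartheta\cdot S\in\Ss\}$. For $\vartheta\in\Theta$,
the $Q$-$\sigma$-martingale $\vartheta\cdot S$ has a $Q$-integrable supremum and is
therefore a $Q$-martingale. In particular, $S$ is a local $Q$-martingale.

The canonical decomposition of $S$ has the well-known form [Schweizer (1995)]
\begin{equation}\label{sc}
S=M+A,\qquad A=\lambda\cdot\MM,\qquad M\in\mathcal M^2_{0,\loc},\quad\lambda\in L^2_\loc(M);
\end{equation}
this expresses that the drift $Z_-\cdot A+\langle Z,M\rangle$ of $ZS$ is zero. Thus
$\Theta=L^2(M)\cap L^2(A)$ is a Banach space for the norm $\|\vartheta\cdot S\|_{\Ss}$, and
every $\vartheta\in L^2_\loc(M)$ is locally in $\Theta$. Integrands that agree
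$P\otimes\MM$-a.e.\ have the same integral, and we identify them.

The \emph{wealth} of $\vartheta$ started at $(t,x)\in[0,T]\times\RR$ is
$X_u=x+\int_t^u\vartheta\,dS$, $t\le u\le T$. The \emph{value process} is
\begin{equation}\label{value}
V_t(x):=\essinf_{\vartheta\in\Theta}E\Big[\Big(H-x-\int_t^T\vartheta\,dS\Big)^2\,\Big|\,\F_t\Big].
\end{equation}
We call $\vartheta\in\Theta$ \emph{optimal for $(t,x)$} if it vanishes on $[0,t]$ and
attains this infimum.

\begin{proposition}\label{p:value}
There are special semimartingales $\vv0,\vv1,\vv2$ with final values $H^2,H,1$ such that
\begin{equation}\label{quad}
V_t(x)=\vv0_t-2\vv1_tx+\vv2_tx^2 .
\end{equation}
For this version of $V$, we have:
\begin{enumerate}
\item[(1)] If $X$ is the wealth of $\vartheta\in\Theta$ started at $(t,x)$, then
$(V_u(X_u))_{t\le u\le T}$ is a submartingale. It is a martingale if $\vartheta$ is optimal
for $(t,x)$.
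\item[(2)] The process $q:=\vv2$ does not depend on $H$. Both $q$ and $\vv0$ are
submartingales, and
\begin{equation}\label{bounds}
|\vv1_t|^2\le\vv0_t\le E[H^2|\F_t],\qquad \frac{Z_t^2}{E[Z_T^2|\F_t]}\le q_t\le1 .
\end{equation}
In particular, $\inf_tq_t>0$ a.s.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G_t$ be the closure of $\{\int_t^T\vartheta\,dS\mid\vartheta\in\Theta\}$ in
$L^2(\F_T,P)$, and let $\Pi_t$ be the orthogonal projection on $G_t^\perp$. For
$K\in L^2(\F_T,P)$, set $J_t(K):=E[(\Pi_tK)^2|\F_t]$. Since $G_t$ is stable under
multiplication by bounded $\F_t$-measurable random variables, $\Pi_t$ commutes with such
multiplications. This has two consequences. First, $\Pi_t\xi=\xi\,\Pi_t1$ for
$\xi\in L^2(\F_t,P)$, by truncation. Second,
\begin{equation}\label{pyth}
E[(K-g)^2|\F_t]=J_t(K)+E[(K-\Pi_tK-g)^2|\F_t]\qquad\text{for }g\in G_t .
\end{equation}
As $K-\Pi_tK$ is a limit of integrals, (\ref{pyth}) gives $V_t(x)=J_t(H-x)$.

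For $t\le u$, we can take $g=K-\Pi_uK\in G_u\subseteq G_t$ in (\ref{pyth}), which shows
that $J(K)$ is a submartingale. Its mean $\operatorname{dist}(K,G_t)^2$ is right-continuous
in $t$, because $\int_u^T\vartheta\,dS\to\int_t^T\vartheta\,dS$ in $L^2(P)$ as
$u\downarrow t$. So $J(K)$ has an RCLL version. Using these versions, set
\[
\vv0:=J(H),\qquad\vv2:=J(1),\qquad 2\vv1:=J(H)+J(1)-J(H-1).
\]
Then $\vv1_u=E[\Pi_uH\,\Pi_u1|\F_u]$, and
$J_u(H-\xi)=\vv0_u-2\vv1_u\xi+\vv2_u\xi^2$ for all $\xi\in L^2(\F_u,P)$. The choice
$\xi=x$ gives (\ref{quad}). The choice $\xi=X_u$ gives
\[
V_u(X_u)=J_u(H-X_u)=J_u(H-X_T),
\]
since $X_T-X_u\in G_u$. This is a submartingale. For optimal $\vartheta$, it has the same
mean at $t$ and at $T$, and so we have (1).

The upper bounds in (\ref{bounds}) follow from (\ref{pyth}) with $g=0$ and from
Cauchy--Schwarz. Finally, $E[Z_Tg|\F_t]=0$ holds for integrals and hence for all
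$g\in G_t$, so that
$Z_t^2=E[Z_T\Pi_t1|\F_t]^2\le E[Z_T^2|\F_t]\,q_t$. By right-continuity, (\ref{bounds})
holds for all $t$ simultaneously, and $\inf_tZ_t>0$ because $Q\approx P$.
\end{proof}

\section{The BSDEs as one polynomial identity}\label{s2}

For a special semimartingale $Y$ such that $[N^Y,[S]]$ is of locally integrable
variation, JMSS define
\[
\N(Y):=\pp Y\,(1+\lambda^2\Delta\MM)+\frac{d[N^Y,[S]]^\p}{d\MM}.
\]
With the abbreviations $n:=\N(\Y2)$ and $\bb i:=\ps i+\lambda\,\pp\Y i$ for $i=1,2$, their
system is
\begin{align}
d\Y2&=\frac{(\bb2)^2}{n}\,d\MM+\ps2\,dM+d\LL2, & \Y2_T&=1,\label{b2}\\
d\Y1&=\frac{\bb1\bb2}{n}\,d\MM+\ps1\,dM+d\LL1, & \Y1_T&=H,\label{b1}\\
d\Y0&=\frac{(\bb1)^2}{n}\,d\MM+dN^{(0)}, & \Y0_T&=H^2.\label{b0}
\end{align}
In a \emph{solution}, the $\Y i$ are special semimartingales for which $n$ is defined,
the $\ps i$ are in $L^1_\loc(M)$, the $\LL i$ and $N^{(0)}$ are local martingales null at
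$0$, and the $\LL i$ are strongly orthogonal to $M$.

We call a triple $Y=(\Y0,\Y1,\Y2)$ of special semimartingales with final values
$(H^2,H,1)$ \emph{regular} if $\Y2$ is bounded and strictly positive and if $\Y0$ and
$|\Y1|^2$ are of class (D). By Proposition~\ref{p:value}, $v:=(\vv0,\vv1,\vv2)$ is regular.

Fix a regular triple $Y$, which need not solve the system, and let $\BB i$ be the drift
of $\Y i$. Stopping when $|\Y i|$ first exceeds a given level shows that $\Y1$ and $\Y2$
are locally square-integrable. So we have Galtchouk--Kunita--Watanabe decompositions
\begin{equation}\label{gkw}
N^{\Y i}=\ps i\cdot M+\LL i,\qquad\ps i\in L^2_\loc(M),\quad\LL i\in\mathcal M^2_{0,\loc},\quad i=1,2,
\end{equation}
and we use them to define $\bb i$. If $Y$ comes from a solution, these $\ps i,\LL i$ are
those of the solution, since in both cases $\ps i=d\langle N^{\Y i},M\rangle/d\MM$. The
process $n$ is defined because $N^{\Y2}$ has bounded jumps.

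\begin{lemma}\label{l:n}
We have $(\Y2\cdot[S])^\p=n\cdot\MM$. Moreover, $n>0$ holds $P\otimes\MM$-a.e., and
$n\ge c$ if $\Y2\ge c$ for a constant $c>0$.
\end{lemma}

\begin{proof}
By Yoeurp's lemma, $[S]^\p=\MM+[A]=(1+\lambda^2\Delta\MM)\cdot\MM$. From
$\Y2=\pp\Y2+\Delta N^{\Y2}$, we get $\Y2\cdot[S]=\pp\Y2\cdot[S]+[N^{\Y2},[S]]$. Taking
compensators gives the first claim, and also the last one because $d[S]^\p\ge d\MM$.
Since $\Y2>0$, the predictable set $\{n\le0\}$ is null for $P\otimes[S]$, and hence for
$P\otimes\MM$.
\end{proof}

We choose $n>0$ everywhere and set
\begin{equation}\label{ag}
\alpha:=\bb1/n,\qquad\gamma:=-\bb2/n,\qquad W_u(y):=\Y0_u-2\Y1_uy+\Y2_uy^2 .
\end{equation}
Let $C:=\MM+\sum_i\int|d\BB i|$, and write $d\MM=\nu\,dC$ and $d\BB i=\be i\,dC$ with
predictable densities, $\nu\ge0$. From now on, ``a.e.''\ refers to $P\otimes C$. For
$y,\theta\in\RR$, define
\begin{align}
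r(y)&:=\Big(\be0-\nu\frac{(\bb1)^2}{n}\Big)-2\Big(\be1-\nu\frac{\bb1\bb2}{n}\Big)y
+\Big(\be2-\nu\frac{(\bb2)^2}{n}\Big)y^2,\label{r}\\
F(y,\theta)&:=r(y)+\nu n\,(\theta-\alpha-\gamma y)^2.\label{F}
\end{align}
Comparing (\ref{r}) with (\ref{b2})--(\ref{b0}), we see that
\begin{equation}\label{iff}
Y\text{ solves the system if and only if }r\equiv0\text{ a.e.}
\end{equation}

\begin{lemma}\label{l:drift}
If $X$ is the wealth of $\vartheta\in L^2_\loc(M)$ started at $(t,x)$, then $W(X)$ is a
special semimartingale on $[t,T]$ with drift $\int_t^\cdot F(X_-,\vartheta)\,dC$. If
$\vartheta\in\Theta$, then $W(X)$ is of class {\rm(D)}.
\end{lemma}

\begin{proof}
For $i=1,2$, let $R^{(i)}:=\Y i_-\cdot S+[\Y i,S]$. By Yoeurp's lemma and (\ref{sc}), its
drift is $(\Y i_-+\Delta\BB i)\cdot A+\ps i\cdot\MM=\bb i\cdot\MM$. The product rule and
$d(X^2)=2X_-\vartheta\,dS+\vartheta^2d[S]$ give
\begin{align*}
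d(\Y1X)&=X_-\,d\Y1+\vartheta\,dR^{(1)},\\
d(\Y2X^2)&=X_-^2\,d\Y2+2X_-\vartheta\,dR^{(2)}+\vartheta^2\Y2\,d[S].
\end{align*}
All terms are special because $X$ and $\Y1$ are locally square-integrable and $\Y2$ is
bounded. By Lemma~\ref{l:n}, the drift of $W(X)$ thus has the $C$-density
\[
\be0-2\be1X_-+\be2X_-^2+\nu\big(n\vartheta^2-2\vartheta(\bb1-\bb2X_-)\big),
\]
and completing the square in $\vartheta$ turns this into $F(X_-,\vartheta)$. The last claim
follows from $|W(X)|\le|\Y0|+|\Y1|^2+(1+\Y2)(X^*)^2$.
\end{proof}

The next result does not assume that optimal strategies exist.

\begin{proposition}\label{p:pos}
For $Y=v$, we have a.e.\ that $r(y)\ge0$ for all $y\in\RR$. Moreover,
$n\gamma^2\,d\MM\le dB^q$ and $\gamma\in L(S)$.
\end{proposition}

\begin{proof}
(1) A constant $\theta$ is locally in $\Theta$. So $V(x+\theta S)$ is a local
submartingale by Proposition~\ref{p:value}, and Lemma~\ref{l:drift} yields
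\[
F(x+\theta S_-,\theta)\ge0\qquad\text{a.e.}
\]
Outside a single null set, this holds for all rational $(x,\theta)$, and then by
continuity for all real $(x,\theta)$. For fixed $(\omega,u)$, the map
$(x,\theta)\mapsto(x+\theta S_{u-}(\omega),\theta)$ is onto $\RR^2$. Hence $F\ge0$ on
$\RR^2$, and $r(y)=F(y,\alpha+\gamma y)\ge0$. In particular, the coefficient of $y^2$ in
$r$ is nonnegative, which means that $n\gamma^2\,d\MM\le dB^q$.

(2) Let $U:=(\gamma^2q)\cdot[S]$. By Lemma~\ref{l:n} and step (1),
$E[U_T]\le E[B^q_T]\le1$. Since $\inf_tq_t>0$, the process $\gamma^2\cdot[S]$ is finite. If
$\tau:=\inf\{t\mid\gamma^2\cdot[S]_t>k\}\wedge T$, then
$(\gamma^2\cdot[S]_\tau)^{1/2}\le k^{1/2}+(U_\tau/q_\tau)^{1/2}$, and (\ref{bounds}) gives
\[
E_Q\big[(U_\tau/q_\tau)^{1/2}\big]\le E[Z_\tau^2/q_\tau]^{1/2}\,E[U_\tau]^{1/2}\le\|Z_T\|_2 .
\]
So $(\gamma^2\cdot[S])^{1/2}$ is locally $Q$-integrable, that is, $\gamma$ is integrable
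with respect to the local $Q$-martingale $S$. As $L(S)$ is the same under $P$ and $Q$, we
are done.
\end{proof}

\section{Mean-variance hedging: The main theorem}\label{s3}

If $\alpha,\gamma\in L(S)$, the linear equation
\begin{equation}\label{sde}
X_u=x+\int_t^u\alpha\,dS+\int_t^u\gamma X_-\,dS,\qquad t\le u\le T,
\end{equation}
has a unique solution $X^{t,x}$. Writing $\tE(\gamma\cdot S)$ for the stochastic
exponential of $\int_t^\cdot\gamma\,dS$, we have
\begin{equation}\label{diff}
X^{t,x}-X^{t,x'}=(x-x')\,\tE(\gamma\cdot S).
\end{equation}
We say that $Q$ satisfies the \emph{reverse H\"older inequality} $R_2(P)$ if there is a
constant $\kappa\ge1$ with $E[Z_T^2|\F_\tau]\le\kappa Z_\tau^2$ for all stopping times
$\tau\le T$.

\begin{theorem}[JMSS, Theorem 3.1]\label{main}\leavevmode
\begin{enumerate}
\item[(1)] The following are equivalent:
\begin{enumerate}
\item[(a)] For every $(t,x)$, there is an optimal strategy.
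\item[(b)] For each $x\in\RR$ (equivalently, for some $x\in\RR$), the system
{\rm(\ref{b2})--(\ref{b0})} has a solution with these properties, where $\alpha,\gamma$ are
given by {\rm(\ref{ag})}:
\begin{enumerate}
\item[(i)] $\ps2\in L^2_\loc(M)$, $\LL2\in\mathcal M^2_{0,\loc}$, $\Y2$ is bounded and
strictly positive, and for every $t$, $\tE(\gamma\cdot S)$ is defined and in $\Ss$;
\item[(ii)] $\ps1\in L^2_\loc(M)$, $\LL1\in\mathcal M^2_{0,\loc}$, $|\Y1|^2$ is of class
{\rm(D)}, and for every $t$, $X^{t,x}$ is defined and in $\Ss$;
\item[(iii)] $\Y0$ is a submartingale of class {\rm(D)}.
\end{enumerate}
\end{enumerate}
In that case, the solution in {\rm(b)} is unique, and $\Y i=\vv i$ are the coefficients of
the value process in {\rm(\ref{quad})}. The optimal strategy for $(t,x)$ is unique, has the
wealth $X^{t,x}$ and is given by
\begin{equation}\label{feedback}
\vartheta_u=\alpha_u+\gamma_uX^{t,x}_{u-},\qquad t<u\le T .
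\end{equation}
\item[(2)] If $Q$ satisfies $R_2(P)$, then {\rm(a)} and {\rm(b)} hold. Moreover, $v$ is the
unique solution of {\rm(\ref{b2})--(\ref{b0})} such that $\Y0$ and $|\Y1|^2$ are of class
{\rm(D)} and $c\le\Y2\le c'$ for some constants $c,c'>0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of part {\rm(1)}]
(1) Assume (a) and take $Y=v$. Let $\vartheta$ be any optimal strategy for $(t,x)$, with
wealth $X$. Since $V(X)$ is a martingale, Lemma~\ref{l:drift} gives
$F(X_-,\vartheta)=0$ a.e.\ on $(t,T]$. Both summands in (\ref{F}) are nonnegative by
Proposition~\ref{p:pos}. So on $(t,T]$,
\begin{equation}\label{zero}
r(X_-)=0\quad\text{a.e.},\qquad\vartheta=\alpha+\gamma X_-\quad P\otimes\MM\text{-a.e.}
\end{equation}
We know that $\gamma\in L(S)$, and the second equality for $t=0$ shows that also
$\alpha\in L(S)$. Hence $X=X^{t,x}$, and $\vartheta$ is given by (\ref{feedback}). In
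particular, every $X^{t,x}$ is in $\Ss$, and so is $\tE(\gamma\cdot S)$ by (\ref{diff}).

(2) By (\ref{zero}), for a.e.\ $(\omega,u)$ with $u>0$, the nonnegative polynomial
$r_u(\omega,\cdot)$ vanishes at
\[
X^{t,0}_{u-}(\omega)\quad\text{and}\quad X^{t,1}_{u-}(\omega)\qquad\text{for all rational }t\in[0,u).
\]
The RCLL path of $\gamma\cdot S$ has only finitely many jumps of size $-1$. Choose a
rational $t<u$ such that none of them lies in $(t,u)$. Then
$\tE(\gamma\cdot S)_{u-}(\omega)\ne0$ by the Dol\'eans-Dade formula [Jacod and Shiryaev
(2003), Theorem~I.4.61], and the two zeros are distinct by (\ref{diff}). A nonnegative
polynomial of degree at most two with two distinct zeros is zero. So $r\equiv0$ a.e., and
$v$ solves the system by (\ref{iff}). Properties (i)--(iii) hold for every $x$ by step (1),
(\ref{gkw}) and Proposition~\ref{p:value}.

(3) Conversely, let $Y$ be a solution with (i)--(iii) for some $x$. Then $Y$ is regular
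and $r\equiv0$. By (i) and (\ref{diff}), $X^{t,x}$ is in $\Ss$ for all $(t,x)$. If $X$ is the
wealth of any $\vartheta\in\Theta$ started at $(t,x)$, Lemma~\ref{l:drift} shows that $W(X)$
is of class (D) and has the increasing drift
$\int_t^\cdot n(\vartheta-\alpha-\gamma X_-)^2\,d\MM$. Therefore
\[
W_t(x)\le E[W_T(X_T)|\F_t]=E[(H-X_T)^2|\F_t].
\]
The strategy (\ref{feedback}) has the wealth $X^{t,x}\in\Ss$, so it is in $\Theta$. It makes
the drift vanish and thus gives equality. Hence it is optimal, and $W_t(x)=V_t(x)$ for all
$(t,x)$. This proves (a) and $Y=v$. Uniqueness of the optimal strategy was shown in
step~(1).
\end{proof}

Part (2) is proved in Section~\ref{s4}. The pure investment problem needs no separate
treatment.

\begin{corollary}[JMSS, Theorem 2.4]\label{cor}
Let $H=0$.
\begin{enumerate}
\item[(1)] There is an optimal strategy for $(t,1)$ for every $t$ if and only if
{\rm(\ref{b2})} has a solution with property {\rm(i)}. In that case, $q=V(1)$ is the only
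solution with {\rm(i)}, and the optimal strategy for $(t,1)$ is
$\gamma\,\tE(\gamma\cdot S)_-$ on $(t,T]$.
\item[(2)] If $Q$ satisfies $R_2(P)$, these optimal strategies exist, and $q$ is the only
solution of {\rm(\ref{b2})} that lies between two positive constants.
\end{enumerate}
\end{corollary}

\begin{proof}
Here $\vv0=\vv1=0$, and $x$ times an optimal strategy for $(t,1)$ is optimal for $(t,x)$.
Any solution of (\ref{b2}) extends by $\Y0=\Y1=0$ to a solution of the system, with
$\alpha=0$ and $X^{t,x}=x\,\tE(\gamma\cdot S)$. Now apply Theorem~\ref{main}.
\end{proof}

\section{The reverse H\"older case}\label{s4}

For part (2) of Theorem~\ref{main}, JMSS quote a closedness theorem of Choulli, Krawczyk
and Stricker (1998); see also Delbaen et al.\ (1997). The inequality behind it follows
quickly from Proposition~\ref{p:pos}, so we include a proof. Its first step adapts the
argument of Lerner (2008) for weighted maximal inequalities.

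\begin{proposition}\label{p:norm}
If $Q$ satisfies $R_2(P)$, then
$\|\vartheta\cdot S\|_{\Ss}\le165\kappa^3\,\|\vartheta\cdot S_T\|_2$ for all
$\vartheta\in\Theta$.
\end{proposition}

\begin{proof}
Set $X:=\vartheta\cdot S$, $D:=|\vartheta\lambda|\cdot\MM$ and $e:=\|[X]_T^{1/2}\|_2$. Both
$e$ and $\|D_T\|_2$ are finite.

(1) Let $P'$ be the probability with $P$-density $Z_T^2/E[Z_T^2]$. By the Bayes rule, the
$P'$-martingale with final value $X_T/Z_T$ is $U_t=Z_tX_t/E[Z_T^2|\F_t]$. Hence
$|X_t|\le\kappa Z_t|U_t|\le\kappa E[Z_TU^*|\F_t]$. Doob's inequality, first under $P$ and
then under $P'$, gives
\[
\|X^*\|_2\le2\kappa\|Z_TU^*\|_2\le4\kappa\|Z_TU_T\|_2=4\kappa\|X_T\|_2 .
\]

(2) Take $Y=v$ and write $\psi:=\ps2$ and $h:=n\gamma^2+\psi^2$. By (\ref{bounds}), we have
$1/\kappa\le q\le1$, and so $\lambda\,\pp q=-n\gamma-\psi$ implies
$\lambda^2\le\kappa^2(n+1)h$. The process $\bar q:=q+q^2$ takes values in $[0,2]$, and by
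Proposition~\ref{p:pos},
\[
dB^{\bar q}=(1+2q_-)\,dB^q+d[q]^\p\ge h\,d\MM .
\]
As $D$ is predictable and increasing, $D^2\bar q=D^2\cdot\bar q+\bar q_-\cdot D^2\ge D^2\cdot\bar q$.
Localizing and taking expectations yields $E\int_0^TD^2h\,d\MM\le2E[D_T^2]$. Moreover,
$E\int_0^T\vartheta^2(n+1)\,d\MM\le2e^2$ by Lemma~\ref{l:n} and $d\MM\le d[S]^\p$. So
Cauchy--Schwarz gives
\[
E[D_T^2]\le2E\int_0^TD\,|\vartheta\lambda|\,d\MM\le4\kappa\,e\,\|D_T\|_2,
\]
that is, $\|D_T\|_2\le4\kappa e$.

(3) We have $[X]=X^2-2X_-\cdot X$, and $(X_-\vartheta)\cdot M$ is a martingale since
$X\in\Ss$. Thus
\[
e^2\le\|X_T\|_2^2+2\|X^*\|_2\|D_T\|_2\le\|X_T\|_2^2+32\kappa^2\,e\,\|X_T\|_2,
\]
so that $e\le33\kappa^2\|X_T\|_2$. Finally, $\|X\|_{\Ss}\le e+\|D_T\|_2\le5\kappa e$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}, part {\rm(2)}]
By Proposition~\ref{p:norm} and the completeness of $\Theta$, each space
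$\{\int_t^T\vartheta\,dS\mid\vartheta\in\Theta\}$ is closed, so it equals $G_t$. Then (a)
follows from (\ref{pyth}). By part (1) and $q\ge1/\kappa$, the triple $v$ is a solution in
the stated class.

Let $Y$ be any solution in that class. It is regular, and $n\ge c$ by Lemma~\ref{l:n}.
Because $(n\gamma^2)\cdot\MM=\BB2$ and $(n\alpha^2)\cdot\MM=\BB0$ are finite, $\alpha$ and
$\gamma$ are in $L^2_\loc(M)$. So $X:=X^{t,x}$ is defined, and the strategy $\vartheta$ in
(\ref{feedback}) is locally in $\Theta$, say along $\tau_k\ge t$. By Lemma~\ref{l:drift},
$W(X)$ stopped at $\tau_k$ is a martingale, whence $E[W_{\tau_k}(X_{\tau_k})]=E[W_t(x)]$.
Now
\[
W(y)\ge\frac c2\,y^2-\frac2c\,|\Y1|^2-|\Y0|,
\]
and the last two processes are of class (D). Therefore $\sup_k\|X_{\tau_k}\|_2<\infty$.
Applying Proposition~\ref{p:norm} to $\vartheta I_{(t,\tau_k]}$ and using monotone
convergence gives $X^{t,x}\in\Ss$, for all $(t,x)$. In view of (\ref{diff}) and (\ref{gkw}),
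$Y$ has properties (i) and (ii). It also has (iii), as the drift of $\Y0$ is increasing. So
$Y=v$ by part (1).
\end{proof}

\section{Comments and an example}\label{s5}

\subsection{Relation to earlier work}

Theorem~\ref{main} and Corollary~\ref{cor} are due to JMSS. So are the identity in
Lemma~\ref{l:n} and the lower bound for $q$ in (\ref{bounds}), and our verification in step
(3) of Section~\ref{s3} is theirs. What changes is the derivation of the BSDEs. Step (1) of
Proposition~\ref{p:pos} and step (2) of Section~\ref{s3} replace the differentiation argument
that JMSS adapt from Mania and Tevzadze (2003), and they give all three equations at once.
Step (2) of Proposition~\ref{p:pos} removes the need for a local lower bound on $\N(q)$. For
uniqueness under $R_2(P)$, JMSS refer back to part (1); Section~\ref{s4} supplies the
integrability that this requires.

Projections on the gains over $(t,T]$ are the starting point of \v Cern\'y and Kallsen
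(2007), where $q$ is called the opportunity process. Pointwise drift conditions are used by
Nutz (2012) for power utility and by Czichowsky and Schweizer (2013) for quadratic problems
with cone constraints. These papers, and also \v Cern\'y and Czichowsky (2022), go beyond our
setting in other directions, such as several assets, larger spaces of strategies or weaker
no-arbitrage conditions.

Our change of variables in Proposition~\ref{p:pos} can be viewed as an elementary case of
the inverse flow technique of Tang (2015) for stochastic Riccati equations. Zhang, Dong and
Meng (2020) and Ding, Wen, Xiong and Zhang (2026) use invertibility of the flow between
the jumps of a Poisson measure of finite intensity. Restarting a stochastic exponential to
get past its zeros goes back at least to Choulli, Krawczyk and Stricker (1998). We have not
seen the argument with two zeros of $r$ elsewhere.

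\subsection{On the class for uniqueness}

Theorem~2.4 of JMSS describes $q$ as the unique bounded strictly positive solution of
(\ref{b2}). What is proved there, and in Corollary~\ref{cor}, is uniqueness among solutions
with all the properties in (i). No more is true. Compare Czichowsky and Schweizer (2013),
who characterize opportunity processes as maximal solutions.

\begin{example}
Let $S$ be a Brownian motion and $H=0$. Then $\lambda=0$, $q\equiv1$, and the zero strategy
is optimal for every $(t,x)$. The process $1+\int_0^t(T-s)^{-1/2}\,dS_s$ hits zero at some
time $\tau<T$. Stopping it there gives a continuous local martingale
$K=1+\eta\cdot S\ge0$ with $K_T=0$. By It\^o's formula, $Y:=1/(1+K)$ satisfies
\[
dY=\frac{\psi^2}{Y}\,dt+\psi\,dS,\qquad Y_T=1,\qquad\text{where }\psi:=-Y^2\eta .
\]
Since $\N(Y)=Y$, this is (\ref{b2}). So $Y$ is a bounded strictly positive solution with
$Y_0=1/2\ne q_0$.

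Similarly, $(\Y0,\Y1,\Y2)=(-K,0,1)$ solves the system with (i) and (ii), and $-K$ is a true
submartingale different from $\vv0=0$. Thus class (D) in (iii) does not follow from the
submartingale property and has to be part of the condition.
\end{example}

\end{document}
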